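\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{On the Loop Map Range of the James--Hopf Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\CP}{\mathbf{C}P}
\newcommand{\wcat}{\operatorname{wcat}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sl}{\tilde S_{\geq l}}

\begin{document}

\begin{abstract}
We determine when a natural $k$-th Hopf invariant can be a loop map on the Samelson products of length at least $l$, for all spaces of weak category at most $c$. The condition is $l>q\lfloor k/2\rfloor$, where $q$ is the largest prime power not exceeding $c$ ($q=1$ if $c=1$). For suspensions, a reordering of the James--Hopf product thus improves Wu's range $l\geq k$ to $l>k/2$. For the lexicographic James--Hopf map the exact range is $l>c(k-1)$.
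\end{abstract}
\maketitle

\section{Introduction}

This paper finds the optimal form of a theorem of Wu on the multiplicativity of the James--Hopf maps.

Spaces are connected pointed CW-complexes, and $k\geq2$. Write $JX\simeq\Omega\Sigma X$ for the James construction and $X^{(k)}$ for the $k$-th smash power. The James--Hopf map $H_k:JX\to JX^{(k)}$ is given by
\begin{equation}\label{JH}
H_k(x_1\cdots x_n)=\prod_{i_1<\cdots<i_k}x_{i_1}\wedge\cdots\wedge x_{i_k},
\end{equation}
where the factors are ordered by comparing $i_k$ first, then $i_{k-1}$, and so on. Let $S_n:X^{(n)}\to JX$ be the $n$-fold Samelson product, and let
$$
\Sl:J\Big(\bigvee_{n\geq l}X^{(n)}\Big)\longrightarrow JX
$$
be the multiplicative extension of the $S_n$ with $n\geq l$.

Wu \cite[Theorem 1.1]{W} proved that $H_k\circ\Sl$ is a loop map if $X$ is a suspension and $l\geq k$. He credits the case $k=2$ to F.~Cohen, and the statement in homology to Cohen and Taylor \cite[Remark 3.11]{W}. Grbi\'c and Wu \cite{GW} treat spaces with null reduced diagonal, and show that the composite is null on $JX^{(n)}$ if $n>k$ and $k\nmid n$. We know of no earlier result for $l<k$ or for spaces with essential reduced diagonal.

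\begin{notation}
The weak category of $X$ is at most $c$, written $\wcat X\leq c$, if the reduced diagonal $\bar\Delta_{c+1}:X\to X^{(c+1)}$ is null homotopic. Suspensions satisfy this with $c=1$, and every finite-dimensional complex satisfies it for some $c$.

Let $R$ be a subring of $\Q$. A \emph{$k$-th Hopf invariant over $R$} is a map $H:JX\to(JX^{(k)})_R$ to the $R$-localization whose restriction to $J_kX$ is homotopic to $J_kX\to X^{(k)}\to(JX^{(k)})_R$. Naturality of $H$ is meant in the homotopy category. Let $q_R(c)$ be the largest prime power $p^s\leq c$ with $p$ not invertible in $R$, and let $q_R(c)=1$ if there is none.
\end{notation}

The main result is the following. The case $R=\Z$ involves no localization.

\begin{theorem}\label{main}
Let $k\geq2$, let $c,l\geq1$, and put $q=q_R(c)$. The following are equivalent.
\begin{enumerate}
\item $l>q\lfloor k/2\rfloor$.
\item There is a natural $k$-th Hopf invariant $H$ over $R$ such that $H\circ\Sl$ is a loop map whenever $\wcat X\leq c$.
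\item On finite wedges of copies of $S^2$ and $\CP^q$, there is a natural $k$-th Hopf invariant $H$ over $R$ such that $H\circ\Sl$ is an H-map.
\end{enumerate}
\end{theorem}

The invariant in (2) depends on $c$ and $R$. Letting $c$ grow shows that some hypothesis on $X$ is needed, however the invariant is chosen.

\begin{corollary}
Let $R\neq\Q$ and $l\geq1$. There is no natural $k$-th Hopf invariant $H$ over $R$ such that $H\circ\Sl$ is an H-map for all finite complexes.
\end{corollary}

When $q_R(c)=c$, an optimal invariant is obtained just by reordering \eqref{JH}.

\begin{notation}
For $a,b\geq0$ with $a+b=k-1$, let $H_{a,b}:JX\to JX^{(k)}$ be the product \eqref{JH} ordered by comparing the indices in the sequence
$$
i_{a+1};\quad i_k,\ldots,i_{a+2};\quad i_a,\ldots,i_1.
$$
Thus $H_{k-1,0}=H_k$.
\end{notation}

\begin{theorem}\label{order}
If $\wcat X\leq c$ and $l>c\max(a,b)$, then $H_{a,b}\circ\Sl$ is a loop map. In particular, if $X$ is a suspension and $a=\lfloor k/2\rfloor$, it is a loop map for all $l>k/2$.
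\end{theorem}

For $H_k$ itself this gives the range $l>c(k-1)$, which is Wu's theorem when $c=1$. The last result is a converse for individual spaces.

\begin{theorem}\label{cup}
Let $\F$ be a field with $\dim\bar H_*(X;\F)\geq2$, and let $c\leq\infty$ be the cup length of $X$ over $\F$. Then $H_k\circ\Sl$ induces a ring homomorphism on $H_*(-;\F)$ if and only if $l>c(k-1)$.
\end{theorem}

\begin{corollary}\label{exact}
If in addition $\wcat X=c$, then $H_k\circ\Sl$ is a loop map if and only if $l>c(k-1)$.
\end{corollary}

This applies to $\mathbf RP^c$, $\CP^c$ and the $c$-torus for $c\geq2$. Theorem \ref{cup} also shows that the conclusion of Wu's theorem fails for every space with a nonzero product in reduced cohomology over a field. For a single space whose cup lengths are all smaller than its weak category, we obtain only upper and lower bounds for the range of $H_k$.

Section 2 collects facts on natural maps between free groups. Section 3 constructs the invariants, and proves Theorem \ref{order} and the existence part of Theorem \ref{main}. Section 4 completes the proof of Theorem \ref{main}, and Section 5 proves Theorem \ref{cup}.

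\section{The groups $F(S^{(k)})$}

We calculate in free groups which map onto the groups $K_n(k)(X)$ of Cohen and Wu \cite[Section 2]{W}.

\begin{notation}
For a pointed set $S$, let $F(S)$ and $V(S)$ be the free group and the free abelian group on $S$, with the base point as the identity. Let $\Gamma^n$ be the lower central series, with $[g,h]=g^{-1}h^{-1}gh$. Iterated commutators are left-normed. Let $L_n(V)\subseteq V^{\otimes n}$ be the Lie elements of length $n$ in the tensor algebra $T(V)$. An element of $T(V)$ has \emph{length $\geq n$} if it lies in $\bigoplus_{i\geq n}V^{\otimes i}$.

Let $I$ be the augmentation ideal of $\Z[F(S)]$, and let $M_n:\Z[F(S)]\to V(S)^{\otimes n}$ be the $n$-th component of the Magnus expansion $s\mapsto1+s$. We use the theorems of Magnus and Witt \cite[Chapter 5]{MKS}. The ideal $I^n$ is the common kernel of $M_0,\ldots,M_{n-1}$. The associated graded Hopf algebra is $T(V(S))$, with $V(S)$ primitive. We have $w\equiv w'\bmod\Gamma^n$ if and only if $w-w'\in I^n$, and in that case $M_n(w-w')\in L_n(V(S))$.
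\end{notation}

\begin{definition}
A \emph{combinatorial map of order $k$} is a function $\phi:F(S)\to F(S^{(k)})$ which is natural in the pointed set $S$. Here $k=1$ is allowed. The generators of $F(S^{(k)})$ are called \emph{letters}.
\end{definition}

Naturality gives $\phi(1)=1$. Applied degreewise to the singular complex of $X$, the functor $F$ is Milnor's model for $\Omega\Sigma X$ \cite{M}. So $\phi$ defines a natural map $JX\to JX^{(k)}$ in the homotopy category.

Put $\langle n\rangle=\{*,x_1,\ldots,x_n\}$. Regarding the $x_i$ as the coordinates of $X^n$ gives homomorphisms
$$
\theta:F(\langle n\rangle^{(k)})\longrightarrow[X^n,JX^{(k)}],
$$
and $\phi_*\theta(w)=\theta\phi(w)$ for $w\in F\langle n\rangle$. Let $G_i\subseteq F(\langle n\rangle^{(k)})$ be generated by the letters containing $x_i$, and let $N_c$ be the normal closure of all the subgroups $\Gamma^{c+1}G_i$.

\begin{lemma}\label{crit}
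\begin{enumerate}
\item If $\wcat X\leq c$, then $\theta(N_c)=1$.
\item Let $\phi$ be a combinatorial map with $\theta\phi(ww')=\theta\phi(w)\,\theta\phi(w')$ for all $n$ and all $w,w'\in\Gamma^lF\langle n\rangle$. Then $\phi\circ\Sl$ is a loop map.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\Gamma^{c+1}G_i$ is normally generated in $G_i$ by commutators of $c+1$ letters containing $x_i$. Such a commutator is represented by a map $X^n\to X^{(k(c+1))}$ followed by a Samelson product. Up to a permutation of coordinates, the first map factors through $\bar\Delta_{c+1}\wedge1$, so it is null.

(2) Put $Y=\bigvee_{n\geq l}X^{(n)}$, and let $\beta:JY\to JX^{(k)}$ be the loop map which agrees with $\phi\circ\Sl$ on $Y$. Consider the maps
$$
X^{n_1+\cdots+n_r}\to X^{(n_1)}\times\cdots\times X^{(n_r)}\to JY,\qquad n_i\geq l.
$$
Their composites with $\phi\circ\Sl$ and with $\beta$ are $\theta\phi(w_1\cdots w_r)$ and $\theta\phi(w_1)\cdots\theta\phi(w_r)$, where $w_i$ is a commutator of length $n_i$. These agree by hypothesis. By the James splitting, the wedge of all these maps has a right homotopy inverse after one suspension. The target is a loop space, so $\phi\circ\Sl\simeq\beta$.
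\end{proof}

\begin{lemma}\label{poly}
Let $f:F(S)\to V(S)^{\otimes d}$ be a natural function, extended linearly to the group ring. For $\epsilon_i=\pm1$, the value of $f$ on $(x_1^{\epsilon_1}-1)\cdots(x_n^{\epsilon_n}-1)$ is the sum of those terms of $f(x_1^{\epsilon_1}\cdots x_n^{\epsilon_n})$ which contain every $x_i$. Moreover $f(I^{d+1})=0$.
\end{lemma}

\begin{proof}
By naturality, the value of $f$ on a subword is obtained by deleting the terms which contain an omitted variable. The first statement follows by inclusion and exclusion. In particular the value is zero for $n>d$. The images of these products under maps $\langle n\rangle\to S$, for $n>d$, span $I^{d+1}$.
\end{proof}

Apply this to $M_i\circ\phi$, where $\phi$ is a combinatorial map of order $k$. We get
\begin{equation}\label{filt}
w\equiv w'\bmod\Gamma^{km+1}\quad\Longrightarrow\quad\phi(w)\equiv\phi(w')\bmod\Gamma^{m+1}.
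\end{equation}
If $k=1$, the linear extension of $\phi$ is a coalgebra map preserving each $I^n$. It therefore induces a graded coalgebra endomorphism $\gr\phi$ of $T(V(S))$. By Lemma \ref{poly}, $\gr\phi$ acts on each $V(S)^{\otimes n}$ by an integral combination of permutations of the factors. For a pointwise product, $\gr(\phi\cdot\psi)$ is the convolution $\gr\phi*\gr\psi$, which is the sum on Lie elements.

\begin{remark}
Lemma \ref{crit} follows the arguments of \cite[Lemma 2.2 and Theorem 3.10]{W}. Pavutnitskiy and Wu \cite{PW} extended $H_k$ to a combinatorial map and proved the estimate \eqref{filt} for it.
\end{remark}

\section{Calculations with Reordered Products}

Let $E:F(S)\times S\times F(S)\to F(S^{(k)})$ be natural, with $E(u,*,v)=1$. For a word $w=s_1^{\epsilon_1}\cdots s_n^{\epsilon_n}$ with $\epsilon_j=\pm1$, let $P_j$ and $Q_j$ be the parts of $w$ before and after the $j$-th place. Put
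$$
(u_j,v_j)=\begin{cases}(P_j,\,Q_j)&\text{if }\epsilon_j=1,\\ (P_js_j^{-1},\,s_j^{-1}Q_j)&\text{if }\epsilon_j=-1,\end{cases}
\qquad
H_E(w)=\prod_{j=1}^nE(u_j,s_j,v_j)^{\epsilon_j}.
$$
The two places in a subword $ss^{-1}$ or $s^{-1}s$ have the same pair $(u_j,v_j)$, so their factors cancel. Hence $H_E$ is a well defined combinatorial map.

For $g\in F(S)$ and $t\in S'$, let $g\wedge t\in F(S\wedge S')$ be the image of $g$ under the homomorphism $s\mapsto s\wedge t$. Set
$$
g\otimes(t_1^{\epsilon_1}\cdots t_m^{\epsilon_m})=(g\wedge t_1)^{\epsilon_1}\cdots(g\wedge t_m)^{\epsilon_m}.
$$
This is Cohen's tensor product \cite[Definition 3.1]{W}. Let $H_0$ be the constant function whose value is the generator of $F(S^{(0)})=\Z$. Define $H_k$ inductively as $H_E$ for $E(u,s,v)=H_{k-1}(u)\wedge s$. Then
\begin{equation}\label{rec}
H_k(ws)=H_k(w)\,(H_{k-1}(w)\wedge s)\qquad(w\in F(S),\ s\in S),
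\end{equation}
so $H_k$ is given by \eqref{JH} on positive words.

\begin{definition}
Let $a+b=k-1$, and let $\rho$ be a combinatorial map of order $1$. Let $\iota_s:F(S^{(k-1)})\to F(S^{(k)})$ be the homomorphism which inserts $s$ in position $a+1$ of each letter. Define $H^\rho_{a,b}=H_E$, where
$$
E(u,s,v)=\iota_s\,\rho\big(H_a(u)\otimes H_b(v)\big).
$$
\end{definition}

On positive words, $H^{\mathrm{id}}_{a,b}$ is the map $H_{a,b}$ of the introduction.

\begin{proposition}\label{mult}
Suppose that $g\equiv g'\bmod\Gamma^{q+1}$ implies $\rho(g)\equiv\rho(g')\bmod\Gamma^{c+1}$. Then
$$
H^\rho_{a,b}(ww')\equiv H^\rho_{a,b}(w)\,H^\rho_{a,b}(w')\bmod N_c
$$
for $w\in\Gamma^{qa+1}F\langle n\rangle$ and $w'\in\Gamma^{qb+1}F\langle n\rangle$.
\end{proposition}

\begin{proof}
The element $H_a(u)\otimes H_b(v)$ is defined for $u\in F(S)$ and $v\in F(S')$, and is natural in $S$ and $S'$ separately. Its $i$-th Magnus component lies in $V(S)^{\otimes ai}\otimes V(S')^{\otimes bi}$, up to a permutation of factors. Apply Lemma \ref{poly} in each variable, for $i\leq q$. It shows that the class of $H_a(u)\otimes H_b(v)$ modulo $\Gamma^{q+1}$ depends only on $u$ modulo $\Gamma^{qa+1}$ and on $v$ modulo $\Gamma^{qb+1}$. Since $\iota_{x_i}$ takes values in $G_i$, the hypothesis on $\rho$ gives
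$$
E(u,x_i,vw')\equiv E(u,x_i,v)\equiv E(wu,x_i,v)\bmod\Gamma^{c+1}G_i.
$$
Now $H_E(ww')$ consists of the factors of $H_E(w)$ with each $v_j$ replaced by $v_jw'$, followed by the factors of $H_E(w')$ with each $u_j$ replaced by $wu_j$. This gives the congruence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Take $\rho=\mathrm{id}$ and $q=c$ in Proposition \ref{mult}, and apply Lemma \ref{crit}.
\end{proof}

\begin{remark}
For $\rho=\mathrm{id}$, $q=c=1$ and $b=0$, Proposition \ref{mult} recovers \cite[Theorem 3.8]{W}.
\end{remark}

To lower $q$ from $c$ to $q_R(c)$ we need a suitable $\rho$. Let $\mathrm{QSym}$ be the ring of quasisymmetric functions over $\Z$. It has the basis
$$
m_\alpha=\sum_{i_1<\cdots<i_r}t_{i_1}^{\alpha_1}\cdots t_{i_r}^{\alpha_r},
$$
indexed by finite sequences $\alpha$ of positive integers. By a theorem of Hazewinkel \cite{H}, $\mathrm{QSym}$ is a polynomial ring over $\Z$ on a set of generators which includes all the elementary symmetric functions.

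\begin{lemma}\label{tau}
Let $p$ be a prime dividing $n$. There is a combinatorial map $\tau_p$ of order $1$ such that $\tau_p(s)=1$ for $s\in S$, and $\gr\tau_p$ is multiplication by $p$ on $L_n(V(S))$.
\end{lemma}

\begin{proof}
Let $\pi_i$ be the projection of $T(V)$ onto $V^{\otimes i}$, and put $\pi_\alpha=\pi_{\alpha_1}*\cdots*\pi_{\alpha_r}$. The map $\lambda_t=\sum t^i\pi_i$ is a coalgebra map. Since $T(V)$ is cocommutative, so is
$$
\lambda_{t_1}*\cdots*\lambda_{t_N}=\sum_\alpha m_\alpha(t_1,\ldots,t_N)\,\pi_\alpha .
$$
As $N$ is arbitrary, $\sum m_\alpha\pi_\alpha$ is a coalgebra map with coefficients in $\mathrm{QSym}$. It multiplies $L_i(V)$ by the power sum $m_{(i)}$.

Evaluation at the $p$ complex roots of $t^p=1$ is an integer valued homomorphism on symmetric functions. By Hazewinkel's theorem it extends to a ring homomorphism $\chi:\mathrm{QSym}\to\Z$. Then $f=\sum\chi(m_\alpha)\pi_\alpha$ is a natural coalgebra endomorphism of $T(V)$. It is $0$ on $V$ and $p$ on $L_n(V)$.

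We realize $f$ through length $n$, starting from the constant map $\tau=1$. Suppose that $\gr\tau=f$ in lengths less than $m$, where $m\geq2$. Then $(f-\gr\tau)(x_1\cdots x_m)$ is multilinear and primitive. It therefore has the form $\sum_\sigma c_\sigma[x_{\sigma1},\ldots,x_{\sigma m}]$ with $c_\sigma\in\Z$. Define a homomorphism $\omega:F(S^{(m)})\to F(S)$ by
$$
\omega(s_1\wedge\cdots\wedge s_m)=\prod_\sigma[s_{\sigma1},\ldots,s_{\sigma m}]^{c_\sigma},
$$
in a fixed order. The map $\gr(\omega H_m)$ is zero in lengths $1,\ldots,m-1$, and equals $f-\gr\tau$ in length $m$. So the pointwise product $\tau\cdot\omega H_m$ realizes $f$ through length $m$, and is still trivial on $S$. We stop at $m=n$.
\end{proof}

\begin{lemma}\label{rho}
Let $q=q_R(c)$. There is a combinatorial map $\rho$ satisfying the hypothesis of Proposition \ref{mult}, with $\rho(s)=s^d$ for $s\in S$, where $d$ is an integer invertible in $R$.
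\end{lemma}

\begin{proof}
Let $q<n\leq c$. If $n$ has distinct prime factors $p$ and $p'$, choose integers with $1+ip+i'p'=0$, and put
$$
\rho_n(g)=g\,\tau_p(g)^i\,\tau_{p'}(g)^{i'}.
$$
Otherwise $n$ is a power of a prime $p$ invertible in $R$, and we put $\rho_n(g)=g^p\tau_p(g)^{-1}$. In both cases $\gr\rho_n$ vanishes on $L_n$.

If $g\equiv g'\bmod\Gamma^n$, then $g-g'$ lies in $I^n$ and its class modulo $I^{n+1}$ is a Lie element. Hence $\rho_n(g)\equiv\rho_n(g')\bmod\Gamma^{n+1}$. So we may take $\rho=\rho_c\circ\cdots\circ\rho_{q+1}$, which is the identity if $q=c$. By Lemma \ref{poly}, each $\rho_n$ is additive on the cyclic group generated by $s$. It acts there as multiplication by $1$ or by a prime invertible in $R$.
\end{proof}

\begin{remark}
The realization of natural coalgebra maps by James--Hopf maps and commutators is the method of Selick and Wu \cite{SW}; see \cite{PW} for free groups. The fact that Lie powers of length not a power of $p$ can be killed at the prime $p$ also comes from \cite{SW}. Roots of unity are used for this purpose in \cite{LLW}. Lemma \ref{tau} is an integral version of these ideas.
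\end{remark}

\begin{proposition}\label{exist}
In Theorem \ref{main}, (1) implies (2).
\end{proposition}

\begin{proof}
Take $a=\lfloor k/2\rfloor$, $b=k-1-a\leq a$, and $\rho$ as in Lemma \ref{rho}. By Proposition \ref{mult} and Lemma \ref{crit}, $H^\rho_{a,b}\circ\Sl$ is a loop map when $\wcat X\leq c$.

In $H^\rho_{a,b}(x_1\cdots x_k)$ only the place $j=a+1$ contributes, and it gives $(x_1\wedge\cdots\wedge x_k)^d$. Let $[d]$ be the self-map of $\Sigma X^{(k)}$ of degree $d$ in the suspension coordinate. It is a natural $R$-local equivalence. Thus $H=(\Omega[d]_R)^{-1}\circ H^\rho_{a,b}$ is the required Hopf invariant.
\end{proof}

\begin{example}
Let $R=\Z$, $k=2$ and $c=6$. Then $q=5$, and one can take $\rho(g)=g\,\tau_2(g)\tau_3(g)^{-1}$. For $X=\CP^6$ the resulting invariant gives a loop map for $l=6$. By Corollary \ref{exact}, $H_2$ needs $l\geq7$.
\end{example}

\section{Proof of Theorem \ref{main}}

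The spaces in (3) have weak category at most $q\leq c$, so (2) implies (3). By Proposition \ref{exist}, it remains to show that (3) implies (1). Put $j=\lfloor k/2\rfloor$, and suppose that $H$ is as in (3) with $l\leq qj$. Restricting to a smaller wedge, we may assume that $l=qj$.

Use coefficients $\Lambda=\Q$ if $q=1$, and $\Lambda=\Z_{(p)}$ if $q>1$ is a power of $p$. In either case $R\subseteq\Lambda$. For $X$ as in (3), put $V=\bar H_*(X)$ and $W=V^{\otimes k}$. Then
$$
h=H_*:T(V)\longrightarrow T(W)
$$
is a natural coalgebra map. The coproducts are the topological ones, so $V$ need not be primitive. The map $h$ is zero on $V^{\otimes i}$ for $0<i<k$, and is the identity on $V^{\otimes k}$. It is multiplicative on the image $B$ of $(\Sl)_*$. The subalgebra $B$ contains all Lie monomials of length at least $l$ in primitive elements of $V$.

When $X$ is a wedge of $k$ two-spheres with classes $x_1,\ldots,x_k$, put
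\begin{equation}\label{w}
u_1=[x_1,\ldots,x_j],\qquad u_2=[x_{j+1},\ldots,x_k],\qquad w=[u_1,u_2].
\end{equation}
The lengths of $u_1$ and $u_2$ lie between $j$ and $k-1$. If $q=1$, both elements lie in $B$, and $0\neq h(u_1u_2)=h(u_1)h(u_2)=0$. This contradiction does not use naturality.

From now on $q>1$, and $\equiv$ denotes congruence modulo $p$.

\begin{lemma}\label{length}
The map $h$ takes elements of length $\geq n$ to elements of length $\geq\lceil n/k\rceil$.
\end{lemma}

\begin{proof}
A tensor $v_1\cdots v_n$ is the image, under the fold map of $\bigvee^nX$, of a tensor with one factor from each copy of $X$. Collapsing any one copy kills that tensor. So every monomial in its image under $h$ involves all $n$ copies.
\end{proof}

Suppose that $X=X_0\vee S^2$, and let $y$ be the class of the sphere. Let $y'$ be the class of the new sphere in $X\vee S^2$. For each integer $m$ there is a map $X\to X\vee S^2$ which is the identity on $X_0$ and sends $y$ to $y+my'$. Naturality, and comparison of the coefficients of $m$, give
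$$
h\partial=\partial h.
$$
Here $\partial$ is the derivation with $\partial y=y'$ which vanishes on $\bar H_*(X_0)$.

The map $\partial$ is injective modulo $p$ on the span of the monomials containing $y$. Indeed, distinct such monomials go to nonempty sums of distinct monomials, with no monomial in common. Also, if $P$ is a power of $p$, then
\begin{equation}\label{der}
\partial(u^P)=\sum_{i=0}^{P-1}u^i(\partial u)u^{P-1-i}\equiv\ad(u)^{P-1}(\partial u).
\end{equation}

\begin{lemma}\label{sat}
Let $u$ be a Lie monomial of length $i\geq j$ in elements of $H_2(X)$, and let $b\in B$. Then $h(u^qb)\equiv h(u^q)h(b)$ and $h(bu^q)\equiv h(b)h(u^q)$.
\end{lemma}

\begin{proof}
Up to units of $\Lambda$, the entries of $u$ are spherical. By naturality we may add $i$ spheres to $X$ and assume that the entries are their classes, while $b$ comes from $X$. Let $y$ be one of these classes.

Put $D(v)=h(vb)-h(v)h(b)$. Since $\partial b=0$, formula \eqref{der} gives
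$$
\partial D(u^q)\equiv D\big(\ad(u)^{q-1}\partial u\big).
$$
The right side is zero, because $\ad(u)^{q-1}\partial u$ is a Lie monomial of length $qi\geq l$ in primitive classes. Collapsing $y$ kills $D(u^q)$, so all its monomials contain $y$. Hence $D(u^q)\equiv0$. The second congruence is proved in the same way.
\end{proof}

Let $C$ be the cohomology ring of a finite connected complex with cells in even dimensions. By a \emph{group-like element} of $T(V)\otimes C$ or $T(W)\otimes C$ we mean one of total degree zero. If $g$ is group-like, then $g-1$ is nilpotent. The group-like elements form a group, and $h$ takes group-like elements to group-like elements.

\begin{lemma}\label{pbw}
Let $\xi\in L_t(W)$, and let $g\in T(W)\otimes C$ be group-like with $g-1$ of length $\geq t+1$. If some coefficient of $g$, with respect to a homogeneous basis of $C$, is congruent to $\xi^q$, then $\xi\equiv0$.
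\end{lemma}

\begin{proof}
Let $U\subseteq T(W)$ be the enveloping algebra of $L_{>t}(W)$. By the Poincar\'e--Birkhoff--Witt theorem, $U$ is a direct summand of $T(W)$. The same theorem shows that $\xi^q\notin U+pT(W)$ unless $\xi\equiv0$.

By the Milnor--Moore theorem \cite{MM}, $T(W)\otimes\Q$ is primitively generated. So it has an algebra automorphism $\alpha$, preserving degree, with $\alpha(W)$ primitive and $\alpha(v)=v+(\text{longer terms})$ for $v\in W$. Its primitives are then $\alpha(L(W)\otimes\Q)$. Consider the subalgebra
$$
K=\alpha(U\otimes\Q)\cap T(W).
$$
The element $\log g$ is primitive of length $\geq t+1$. Hence the coefficients of $g$ lie in $K$.

The same applies to every group-like element which is $1$ modulo length $t+1$. Take a homogeneous basis $\{v\}$ of $W$, and the group-like element
$$
e=1+\sum v\otimes v^*\in T(W)\otimes H^*(X^{(k)}).
$$
Let $e_1,\ldots,e_n$ be its copies over $H^*(X^{(k)})^{\otimes n}$, where $n>t$. The coefficient of $v_1^*\otimes\cdots\otimes v_n^*$ in $[e_1,\ldots,e_n]$ is $[v_1,\ldots,v_n]$ plus longer terms, and it lies in $K$.

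Choose a basis of $U$ which is homogeneous in both length and degree. By the last paragraph, each basis element is the shortest term of an element of $K$ of the same degree. These elements of $K$ are linearly independent in $T(W)/p$, and in each degree their number is the rank of $K$. So they form a basis of $K$. It follows that the shortest term of any nonzero element in the image of $K$ in $T(W)/p$ lies in $U/p$. As $\xi^q$ is homogeneous in length, we get $\xi^q\in U+pT(W)$. Hence $\xi\equiv0$.
\end{proof}

\begin{lemma}\label{key}
Let $X$ be a finite wedge of two-spheres. If $u\in L_i(V)$ with $j\leq i<k$, and $z\in L_m(V)$ with $m\geq l$, then $h([z,u])\equiv0$.
\end{lemma}

\begin{proof}
Put $N=i+m$. By naturality and linearity, we may assume that there are $N$ spheres, and that $u=[x_1,\ldots,x_i]$ and $z=[x_{i+1},\ldots,x_N]$. The element $\xi=h([z,u])$ is primitive of degree $2N$. So it is zero unless $N=kt$ for some $t$, and in that case $\xi\in L_t(W)$.

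Now regard the spheres as the bottom cells of $X=\bigvee^N\CP^q$. Let $x_{r,n}$ be the standard generator of $H_{2n}$ of the $r$-th copy, so that $x_{r,1}=x_r$. Over
$$
C=\Lambda[s_1,\ldots,s_N]/(s_1^{q+1},\ldots,s_N^{q+1}),
$$
the elements $g_r=1+\sum_{n=1}^qx_{r,n}s_r^n$ are group-like. They generate a nilpotent group $G$. Therefore $\Gamma^lG$ is generated by the commutators of length at least $l$ in the $g_r$. These commutators and their inverses lie in $B\otimes C$. So $h$ is a group homomorphism on $\Gamma^lG$.

Put $\tilde u=[g_1,\ldots,g_i]$, $\tilde z=[g_{i+1},\ldots,g_N]$ and $a=\tilde u^q$. We have $\tilde u=1+s_1\cdots s_i(u+u')$, with $u'$ in the ideal $(s_1,\ldots,s_i)$. Hence
$$
a\equiv1+(s_1\cdots s_i)^qu^q.
$$
Both $\tilde z$ and $a^{-1}\tilde za$ lie in $\Gamma^lG$. By Lemma \ref{sat},
$$
h(\tilde z)h(a)\equiv h(\tilde za)\equiv h(a)h(a^{-1}\tilde za).
$$
It follows that $h([\tilde z,a])\equiv[h(\tilde z),h(a)]$. On the other hand, $[\tilde z,a]=[\tilde z,\tilde u]^q\gamma$ for some $\gamma\in\Gamma^{N+1}G$. Thus
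\begin{equation}\label{cong}
h([\tilde z,\tilde u])^q\equiv g,\qquad\text{where }g=[h(\tilde z),h(a)]\,h(\gamma)^{-1}.
\end{equation}

Since $i<k$, we have $m>k(t-1)$. By Lemma \ref{length}, $h(\tilde z)-1$ has length $\geq t$ and $h(\gamma)-1$ has length $\geq t+1$. So $g$ is group-like and $g-1$ has length $\geq t+1$.

Finally $h([\tilde z,\tilde u])=1+s_1\cdots s_N(\xi+\xi')$, with $\xi'$ in the ideal $(s_1,\ldots,s_N)$. The left side of \eqref{cong} is therefore congruent to $1+(s_1\cdots s_N)^q\xi^q$. Lemma \ref{pbw} gives $\xi\equiv0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Take $w=[u_1,u_2]$ as in \eqref{w}. If $z$ is a Lie element of length $\geq l$ in classes of two-spheres, then Lemma \ref{key} gives
$$
h([w,z])=h([u_1,[u_2,z]])-h([u_2,[u_1,z]])\equiv0.
$$
Choose a power $P$ of $p$ with $k(P-1)\geq l$, and take $y=x_1$. By \eqref{der},
$$
\partial h(w^P)\equiv h\big([w,\ad(w)^{P-2}\partial w]\big)\equiv0.
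$$
All monomials of $h(w^P)$ contain $y$, so $h(w^P)\equiv0$.

Let $\Lambda[\zeta]$ be the polynomial Hopf algebra on a primitive element of degree $2k$. Consider the composite
$$
\Lambda[\zeta]\longrightarrow T(V)\stackrel{h}{\longrightarrow}T(W)\longrightarrow\Lambda[\zeta].
$$
The first map is the Hopf algebra map with $\zeta\mapsto w$. The last is the Hopf algebra map which sends $x_1\cdots x_k\in W$ to $\zeta$ and the other monomials of $W$ to zero. The composite is a graded coalgebra map, say $\zeta^n\mapsto c_n\zeta^n$, with $c_1=1$. Comparing coefficients of $\zeta\otimes\zeta^{n-1}$ gives $nc_n=nc_{n-1}$. So $c_P=1$, which contradicts $h(w^P)\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{cup}}

Now put $V=\bar H_*(X;\F)$ and $W=V^{\otimes k}$. Brackets are graded, and permutations of tensor factors carry the usual signs. The cup length is at least $d$ if and only if $\bar\Delta_d:V\to V^{\otimes d}$ is nonzero.

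For $g\in F(\langle n\rangle^{(k)})$, the map $\theta(g)_*:H_*(X)^{\otimes n}\to T(W)$ can be read off from the Magnus expansion of $g$. A monomial in which $x_i$ occurs $d_i$ times acts by applying $\bar\Delta_{d_i}$ to the $i$-th factor and then moving the resulting factors to their places. Here $\bar\Delta_0$ is the counit and $\bar\Delta_1$ is the projection to $V$. This description holds for a letter, and both sides turn products into convolutions.

If the cup length is $c<\infty$, it follows that $N_c$ acts trivially in homology. For $l>c(k-1)$, Proposition \ref{mult} with $\rho=\mathrm{id}$ then shows that $(H_k\circ\Sl)_*$ is multiplicative. Indeed, the maps used in the proof of Lemma \ref{crit}(2) are jointly surjective in homology.

The converse needs three lemmas. For variables $y_1,\ldots,y_n$ and $A\subseteq\{1,\ldots,n\}$, let $y_A$ be the letter formed by the $y_r$ with $r\in A$, in increasing order. In the free associative algebra on letters of size at most $k$, put
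$$
P(y_1\cdots y_n)=\sum y_{A_1}\cdots y_{A_r}.
$$
The sum is over partitions of $\{1,\ldots,n\}$ into blocks of size at most $k$, with $\max A_1<\cdots<\max A_r$. Let $P_k$ be the part of $P$ in which all blocks have size $k$. Let $P'_k$ be the part with one singleton and all other blocks of size $k$. We use $P_k$ also for $k=1$. These operations are multilinear, so they make sense for graded vector spaces.

\begin{lemma}\label{P}
Let $z$ and $z'$ be Lie elements of length $\geq k$.
\begin{enumerate}
\item $P_k[z,z']=[P_kz,P_kz']$.
\item If $z\in L_k$, then $P'_k[z,z']=[z,P'_kz']$.
\item If $\sum f_i\otimes y_i\in L_{k+1}$, where the $f_i$ have length $k$, then $P'_k(\sum f_i\otimes y_i)=\sum[f_i,y_i]$.
\end{enumerate}
On the right of (2) and (3), $z$ and the $f_i$ are regarded as combinations of letters.
\end{lemma}

\begin{proof}
Let $\mu_f$ be left multiplication by $f$. For a tensor $z$, let $d_z$ be the derivation which prefixes $z$ to a letter, the result being zero if its size exceeds $k$. Then
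$$
P(y_1\cdots y_n)=(\mu_{y_1}+d_{y_1})\cdots(\mu_{y_n}+d_{y_n})(1),
$$
and
$$
[\mu_f+d_z,\ \mu_{f'}+d_{z'}]=\mu_{[f,f']+d_zf'-d_{z'}f}+d_{[z,z']}.
$$
So a Lie element $z$ acts as $\mu_{Pz}+d_z$, and $Pz$ is a Lie polynomial in the letters. For lengths $\geq k$ we have $d_z=d_{z'}=0$, whence $P[z,z']=[Pz,Pz']$. This gives (1).

It also gives (2), since a partition of $k$ elements into several blocks has at least two blocks of size less than $k$. In (3), the left side is a combination of brackets of a letter of size $k$ with a singleton. It is therefore determined by its terms ending in a singleton, and these are $\sum f_i\cdot y_i$.
\end{proof}

\begin{lemma}\label{dev}
Let $l=c(k-1)$ with $c$ finite, and suppose that $(H_k\circ\Sl)_*$ is multiplicative. Fix a homogeneous $\alpha\in L_l(V)$. For $v\in V$, let $\psi(v)\in W^{\otimes c}$ be the image of $P_{k-1}(\alpha)\otimes\bar\Delta_c(v)$ under the shuffle
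$$
(V^{\otimes(k-1)})^{\otimes c}\otimes V^{\otimes c}\cong W^{\otimes c}.
$$
Let $\delta(\beta)$ be obtained from $P'_k(\beta)$ by applying $\psi$ to the singleton. Then $\delta(\beta)=0$ for all $\beta\in L_{kt+1}(V)$ with $t\geq1$ and $kt+1\geq l$.
\end{lemma}

\begin{proof}
Put $m=kt+1$, and let $g=[x_1,\ldots,x_l]$ in the free group. By \eqref{rec} and induction,
\begin{equation}\label{cartan}
H_k(g)^{-1}H_k(gy_1\cdots y_n)=\prod_{1\leq|A|\leq k}H_{k-|A|}(g)\wedge y_A,
\end{equation}
in an order in which $\max A$ is nondecreasing. For a word $w$ in the variables $y_r$, let $D(w)$ be the sum of the terms of $M_{c+t}(H_k(g)^{-1}H_k(gw))$ which contain some $x_i$. This is natural in the set of $y$-variables, so Lemma \ref{poly} applies to each of its components.

Let $n\geq m$, and consider a term of $D(y_1\cdots y_n)$ containing every $y_r$. It uses a monomial of some length $e>0$ from a factor of \eqref{cartan} with $|A|=i<k$. By \eqref{filt} we have $e(k-i)\geq l$. Thus $e\geq c$, and $e>c$ if $i>1$. Counting occurrences of variables gives
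$$
l+m+c-1=k(c+t)\geq l+n+(e-1)i.
$$
Therefore $n=m$, $e=c$ and $i=1$. Moreover no other factor with $|A|<k$ is used, and every other $y_r$ occurs exactly once.

So $D$ vanishes on $(y_1-1)\cdots(y_n-1)$ for $n>m$. It also kills a power of $I$, and hence it kills $I^{m+1}$. For $n=m$ its value is $P'_k(y_1\cdots y_m)$, with the singleton $y_r$ replaced by $M_c(H_{k-1}(g)\wedge y_r)$. Lemma \ref{poly} also gives $M_cH_{k-1}(g)=P_{k-1}[x_1,\ldots,x_l]$.

Take $w=[y_1,\ldots,y_m]$, and restrict $\theta(H_k(g)^{-1}H_k(gw))_*$ to $V^{\otimes l}\otimes V^{\otimes m}$. By the above, its component in $W^{\otimes(c+t)}$ is $\delta(\beta)$, where $\alpha$ and $\beta$ are the iterated brackets of the two arguments. By multiplicativity this map equals $\theta(H_k(w))_*$. The latter vanishes on $V^{\otimes l}\otimes V^{\otimes m}$, because $w$ does not involve the $x_i$.
\end{proof}

\begin{lemma}\label{ad}
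Let $z$ belong to a homogeneous basis of a graded vector space $E$. If $f\in T(E)$ is not a polynomial in $z$, then neither is $[z,f]$.
\end{lemma}

\begin{proof}
Among the words of $f$ which are not powers of $z$, choose a word $v$ beginning with the greatest number of $z$'s. The word $zv$ does not cancel in $[z,f]$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{cup}]
Let $c$ now be any positive integer with $\bar\Delta_c\neq0$ on $V$. We must show that $(H_k\circ\Sl)_*$ is not multiplicative for $l\leq c(k-1)$, and it is enough to take $l=c(k-1)$.

Choose a homogeneous basis of $V$ containing distinct elements $x$ and $y$, where $x$ has the lowest degree and $\bar\Delta_cy\neq0$. If $c\geq2$, then $\bar\Delta_cx=0$.

We first find $\alpha\in L_l(V)$ such that $\eta=P_{k-1}(\alpha)$ is nonzero and all its monomials involve $y$. Put $e=\ad(x)^{k-2}y\in L_{k-1}(V)$. If $c=1$, take $\alpha=e$. For $c\geq2$ there are two cases.

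If $k\neq3$, put $e'=\ad(y)^{k-2}x$. If $k=3$, $x$ has odd degree and $\operatorname{char}\F\neq2$, put $e'=[x,x]$. Then $e$ and $e'$ are linearly independent in $V^{\otimes(k-1)}$. Take $\alpha=\ad(e')^{c-1}e$. By Lemma \ref{P}(1), $\eta$ is the same bracket formed in $T(V^{\otimes(k-1)})$. It is nonzero by Lemma \ref{ad}.

In the remaining case $k=3$, and either $x$ has even degree or $\operatorname{char}\F=2$. Summing over the three pairings of four places gives
$$
P_2(\ad(x)^3y)=[xx,\ 3xy-yx]\neq0.
$$
This is not a polynomial in $e$. So $\alpha=\ad(e)^{c-2}\ad(x)^3y$ works, by the same two lemmas.

Write $\beta_0=\ad(x)^ky=x^k\otimes y+f\otimes x$, where every monomial of $f$ involves $y$. By Lemma \ref{P}(3),
$$
\delta(\beta_0)=\pm[x^k,\psi(y)]\pm[f,\psi(x)].
$$
The element $\psi(y)$ is nonzero, and all its monomials involve $y$. By Lemma \ref{ad} the first bracket is nonzero, and each of its words contains the letter $x^k$. The second bracket is zero if $c\geq2$. If $c=1$, all of its letters involve $y$. Hence $\delta(\beta_0)$ is not a polynomial in $z=\ad(x)^{k-1}y\in W$. By Lemmas \ref{P}(2) and \ref{ad},
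$$
\delta\big(\ad(z)^{t-1}\beta_0\big)=\pm\ad(z)^{t-1}\delta(\beta_0)\neq0
$$
for every $t\geq1$. Taking $t$ large, Lemma \ref{dev} shows that $(H_k\circ\Sl)_*$ is not multiplicative.
\end{proof}

Corollary \ref{exact} follows from Theorems \ref{order} and \ref{cup}.

\end{document}
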